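\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{corollary}[proposition]{\sc Corollary}
\newtheorem{theorem}[proposition]{\sc Theorem}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\chw}{\mathrm{chw}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title[The Chern-Weil homomorphism via the algebra of connections]
{The cyclic-homology Chern-Weil homomorphism\\ via the algebra of strong connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hajac and Maszczyk that every cotrace
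of a principal coaction yields periodicity-stable classes in the cyclic
homology of a row extension of the base algebra, and that row extensions
preserve the homotopy type of the Hochschild complex. The homotopy invariance
holds because the Karoubi operator of a left unit is nilpotent on relative
chains. The Chern-Weil cycle is an image of the ordinary Chern character of the
strong connection, which is an idempotent in the algebra spanned by all strong
connections. That algebra is a row extension of the ground field. Hence the
Chern-Weil homomorphism is independent of the connection for every coalgebra,
whether or not its cotraces are spanned by characters.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Given a principal coaction of a coalgebra $C$ on an algebra $A$ with invariant
subalgebra $B$, Brzezi\'nski and Hajac \cite{bh04} expressed the Chern character
of the module associated with a finite-dimensional comodule $V$ in terms of a
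strong connection and the character $\chi(V)\in C$. Hajac and Maszczyk
\cite{hm17} extended this \emph{Chern-Galois character} to the space $C^{\tr}$ of
all cotraces. They also lifted it to the Ehresmann-Schauenburg coring
$M=A\Box^CA$, which its counit $\varepsilon$ turns into a \emph{row extension}
of $B$. The outcome is a commutative diagram
$$\xymatrix@C=4em{
\mathrm{Rep}(C)\ar[d]_{\chi}\ar[rr]^{[A\Box^C-]}&&\mathrm K_0(B)\ar[d]^{\ch_n}\\
C^{\tr}\ar[r]^-{\widetilde{\chw}_n}&\HC_{2n}(M)\ar[r]^{\varepsilon_*}_{\cong}
&\HC_{2n}(B)}
$$
whose bottom row is the \emph{cyclic-homology Chern-Weil homomorphism}. The main
result of \cite{hm17} has two parts, one for each arrow of this row. A row
extension induces a homotopy equivalence of Hochschild complexes
\cite[Theorem~3.4]{hm17}, and the Chern-Weil chains are cycles stable under
Connes' periodicity operator \cite[Theorem~4.5]{hm17}.

Our aim is to prove both parts more simply, under the same hypotheses and in any
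characteristic. They are Theorems~\ref{row} and~\ref{main} below, and their
proofs use only the definition of the cyclic bicomplex.

The proof of the first part in \cite{hm17} decomposes the relative complex
according to the position of the last entry from $\ker\varepsilon$, defines a
homotopy on each summand, verifies it term by term in two cases, and concludes
with a lemma on killing contractible complexes. We replace all this by one
two-term formula. If $s$ puts a left unit in front of a tensor, then
$\kappa=1-bs-sb$ moves an entry from $\ker\varepsilon$ one place to the right,
and kills the tensor when that entry is already last. So $\kappa$ is nilpotent on
relative chains of each degree, $bs+sb$ is invertible, and the relative complex
is contractible.

The second part is proved in \cite{hm17} with an abstract Chern-type character
and four lemmas, which involve associativity of cotensor products and circular
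cotensor products. We use one lemma: the strong connections are idempotents in
an algebra $L$, and a cotrace maps the cyclic bicomplex of $L$ to that of $M$.
The rotation and face identities checked in that lemma are multilinear forms of
\cite[Lemmas~4.3 and~4.4]{hm17}, so the saving at this step lies in the
surrounding apparatus rather than in the computation. It also gives a stronger
result. Since $L$ is a row extension of the ground field, the first part shows
at once that the Chern-Weil class does not depend on the connection. In
\cite[Proposition~4.7]{hm17} this is deduced from K-theory, and only when
characters span $C^{\tr}$. For completeness, we prove directly that the above
diagram commutes as well.

Let us indicate where the ingredients come from. The operator $\kappa$ is a
left-unital, unnormalized version of Karoubi's operator \cite{kar}. Contracting a
subcomplex by inverting $1-\kappa$ is the method of the harmonic decomposition
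of Cuntz and Quillen \cite{cq}. As noted in \cite{hm17}, invariance of homology
under row extensions also follows from Wodzicki's excision \cite{wod} and the
computation for triangular algebras in \cite[Theorem~1.2.15]{lod}; we use
neither. The link between cotraces and Chern-Weil theory is due to Quillen
\cite{qui}, and evaluating a characteristic form on several connections at once
is a classical device, see \cite{bott}. What we add is the nilpotence of $\kappa$
for row extensions and the use of the algebra $L$.

The preprint \cite{hm17} was later developed into the article \cite{hm21} on
families of principal coactions, on which Zanchettin \cite{zan} bases his study
of naturality and cocycle deformations. We have not been able to consult the
text of \cite{hm21}, and all statement numbers and comparisons refer to
\cite{hm17}.

\section{Cyclic complexes}

In this section and the next, $k$ is a unital commutative ring, $\ot=\ot_k$, and
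algebras are associative $k$-algebras, possibly without a unit. This section
recalls standard material from \cite{lod}.

\subsection{The cyclic bicomplex}
For an algebra $R$, we write elementary tensors in $R^{\ot(m+1)}$ as
$(r_0,\ldots,r_m)$ and put
\begin{align*}
\tau(r_0,\ldots,r_m)&=(r_m,r_0,\ldots,r_{m-1}),\\
d_0(r_0,\ldots,r_m)&=(r_0r_1,r_2,\ldots,r_m)\qquad(m\geq1).
\end{align*}
The Hochschild faces are $d_i=\tau^id_0\tau^{-i}$ for $0\leq i\leq m$, and
$$
b'=\sum_{i=0}^{m-1}(-1)^id_i,\qquad b=b'+(-1)^md_m,\qquad t=(-1)^m\tau,\qquad
N=\sum_{i=0}^mt^i,
$$
with $b=b'=0$ for $m=0$. The bicomplex $\CC(R)$ has $R^{\ot(m+1)}$ in row $m\geq0$
of each column $p\geq0$. Its vertical differential is $b$ on even columns and
$-b'$ on odd ones. Its horizontal differential lowers $p$ by one, and is $1-t$ on
odd columns and $N$ on positive even ones. Column zero is the \emph{Hochschild
complex}. The total complex $(\Tot\CC(R),\partial)$ computes $\HC_\bullet(R)$, and
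Connes' periodicity operator $S$ deletes the first two columns.

A family of linear maps $R^{\ot(m+1)}\to R'^{\,\ot(m+1)}$, $m\geq0$, will be called
a \emph{cyclic map} if it commutes with $\tau$ and $d_0$. It then commutes with all
the above operators, so it gives a chain map $\Tot\CC(R)\to\Tot\CC(R')$ commuting
with~$S$.

\subsection{The Chern character of an idempotent}
For an idempotent $E\in R$, put
\begin{equation}\label{ch}
\ch_n(E)=\sum_{m=0}^{2n}a_mE^{\ot(m+1)},\qquad
a_m=(-1)^{\lfloor m/2\rfloor}\frac{m!}{\lfloor m/2\rfloor!}\in\mathbb Z,
\end{equation}
where the $m$-th summand is placed in column $2n-m$.

\begin{lemma}[{\cite[8.3.3]{lod}}]\label{idem}
The chain $\ch_n(E)$ is a $2n$-cycle, and $S\,\ch_{n+1}(E)=\ch_n(E)$.
\end{lemma}
\begin{proof}
Tensor powers of $E$ are fixed by $\tau$, and every face removes one factor.
Hence, for $0\leq m<2n$, the component of $\partial\,\ch_n(E)$ in row $m$ is
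$E^{\ot(m+1)}$ multiplied by $(m+1)a_m-a_{m+1}$ if $m$ is even, and by
$2a_m+a_{m+1}$ if $m$ is odd. Both integers vanish. The second claim holds because
$a_m$ does not depend on $n$.
\end{proof}

\section{Homotopy invariance under row extensions}

Let $B$ be an algebra with a left unit $u$, and let $I$ be a left $B$-module on
which $u$ acts as the identity. The corresponding \emph{left unitary row
extension} is the algebra
$$
M=B\oplus I,\qquad (x+i)(x'+i')=xx'+xi'\qquad(x,x'\in B,\ i,i'\in I),
$$
together with the projection $\varepsilon\colon M\to B$. Both $\varepsilon$ and the
inclusion $B\subseteq M$ are algebra maps, $u$ is a left unit of $M$, and $I$ is an
ideal with $IM=0$.

\subsection{The Hochschild complex}

\begin{theorem}\label{row}
For every left unitary row extension $\varepsilon\colon M\to B$, the induced map of
Hochschild complexes is a split surjection of complexes with contractible
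kernel. In particular, it is a chain homotopy equivalence.
\end{theorem}
\begin{proof}
The inclusion $B\subseteq M$ splits the map, so the Hochschild complex of $M$ is
the direct sum of that of $B$ and the kernel $K$. The module $K_m$ is spanned by
the tensors $(r_0,\ldots,r_m)$ with at least one entry in $I$.

Define $s\colon K_m\to K_{m+1}$ by $s(r_0,\ldots,r_m)=(u,r_0,\ldots,r_m)$. Since
$d_0s=1$ and $d_{i+1}s=sd_i$ for $i<m$, we have $b's+sb'=1$. Therefore only the
last faces contribute to $\kappa:=1-(bs+sb)$, and
\begin{equation}\label{kappa}
(-1)^m\kappa(r_0,\ldots,r_m)
=(r_mu,r_0,r_1,\ldots,r_{m-1})-(u,r_mr_0,r_1,\ldots,r_{m-1}),
\end{equation}
the second term being absent for $m=0$.

Suppose that $r_j\in I$. If $j<m$, both terms of \eqref{kappa} have an entry from
$I$ in position $j+1$. If $j=m$, both vanish because $IM=0$. Hence
$\kappa^{m+1}=0$ on $K_m$. Thus the chain map $bs+sb=1-\kappa$ is an automorphism of
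$K$, and $h=s(1-\kappa)^{-1}$ satisfies
$$
bh+hb=(bs+sb)(1-\kappa)^{-1}=1.
$$
So $K$ is contractible.
\end{proof}

The contraction is explicit: $h=s(1+\kappa+\cdots+\kappa^m)$ on $K_m$. It is natural
for morphisms of row extensions preserving $u$.

\subsection{The cyclic complex}

\begin{corollary}\label{cyc}
The map $\varepsilon_*\colon\Tot\CC(M)\to\Tot\CC(B)$ is also a split surjection of
complexes with contractible kernel. In particular,
$\HC_\bullet(M)\cong\HC_\bullet(B)$.
\end{corollary}
\begin{proof}
The splitting is the same. On the kernel, let $\tilde s$ be $(-1)^ps$ in column
$p$, and consider the chain map $\theta=\partial\tilde s+\tilde s\partial$. For a
chain $x$ with components $x_p$, the component $(\theta x)_p$ is $\theta_px_p$ plus a
linear function of $x_{p+1}$, where $\theta_p=1-\kappa$ for even $p$ and
$\theta_p=1$ for odd $p$. Each $\theta_p$ is invertible, and a chain of degree $n$ has
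no components with $p>n$. So the equation $\theta x=y$ has a unique solution, found
by descending induction on $p$. As before, $\tilde s\theta^{-1}$ is a contraction.
\end{proof}

This proof applies unchanged to any interval of columns $p\in\mathbb Z$, with the
total complex formed by direct products. It therefore also covers the two-column
Hochschild complex ($p=0,1$), the negative cyclic complex ($p\leq1$) and the
periodic one (all $p$).

\section{The Chern-Weil homomorphism}

From now on $k$ is a field. We work in the setting of \cite{bh04}. Let
$(C,\Delta,\varepsilon_C)$ be a coalgebra with a group-like element $e$, and let $A$
be a nonzero unital algebra with a right $C$-coaction
$\rho(a)=a_{(0)}\ot a_{(1)}$. Let $B$ be the subalgebra of those $x\in A$ for which
$\rho(xa)=x\rho(a)$ for all $a\in A$. We assume that the maps
\begin{align*}
\can&\colon A\ot_BA\to A\ot C,& a\ot_Ba'&\mapsto a\rho(a'),\\
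\psi&\colon C\ot A\to A\ot C,& c\ot a&\mapsto\can\big(\can^{-1}(1\ot c)a\big)
\end{align*}
are bijective, and that $\rho(a)=\psi(e\ot a)$. The left coaction on $A$ is
$\lambda(a)=\psi^{-1}(a\ot e)$.

A \emph{strong connection} is a linear map $\ell\colon C\to A\ot A$, written
$\ell(c)=c^{\langle1\rangle}\ot c^{\langle2\rangle}$, which lifts
$c\mapsto\can^{-1}(1\ot c)$ and is bicolinear:
\begin{equation}\label{bicol}
(\id\ot\rho)\ell(c)=\ell(c_{(1)})\ot c_{(2)},\qquad
(\lambda\ot\id)\ell(c)=c_{(1)}\ot\ell(c_{(2)}).
\end{equation}
Every principal coaction has one \cite[Section~2]{bh04}, and we assume that one
exists. The usual normalization $\ell(e)=1\ot1$ will not be needed. Applying
$(\id\ot\varepsilon_C)\circ\can$ to the lifting condition gives
\begin{equation}\label{mult}
c^{\langle1\rangle}c^{\langle2\rangle}=\varepsilon_C(c)1.
\end{equation}

\subsection{Two row extensions}
The first is the one used in \cite{hm17}. The Ehresmann-Schauenburg coring is
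$$
M=A\Box^CA=\ker\big(\delta\colon A\ot A\to A\ot C\ot A\big),\qquad
\delta=\rho\ot\id-\id\ot\lambda .
$$
The definition of $\psi$ gives $\psi(c\ot1)=1\ot c$ and
$\rho(aa')=a_{(0)}\psi(a_{(1)}\ot a')$. It follows that
$B=\{x\in A\mid\rho(x)=x\ot e\}$, that $M$ is a left $B$-module containing $1\ot1$,
and that
$$
\rho\Big(\sum aa'\Big)=\sum a\,\psi(\lambda(a'))=\sum aa'\ot e
\qquad\text{for }\sum a\ot a'\in M.
$$
So the multiplication of $A$ restricts to a left $B$-linear map
$\varepsilon\colon M\to B$, with the left $B$-linear section $x\mapsto x\ot1$. The
product $rr':=\varepsilon(r)r'$ makes $M\cong B\oplus\ker\varepsilon$ a left unitary
row extension of $B$.

The second is the linear span $L\subseteq\mathrm{Hom}(C,A\ot A)$ of all strong
connections. Every $f\in L$ satisfies \eqref{bicol}. By \eqref{mult}, the product of
the two legs of $f(c)$ is $\omega(f)\varepsilon_C(c)1$ for a scalar $\omega(f)$
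independent of $c$. Taking $c=e$ shows that this scalar is unique, so
$\omega\colon L\to k$ is linear, and it equals $1$ on each strong connection. We call
$L$ with the product
$$
fg:=\omega(f)g
$$
the \emph{algebra of strong connections}. Every strong connection $\ell$ is an
idempotent of $L$, and $L=k\ell\oplus\ker\omega$ is a left unitary row extension
of~$k$.

\subsection{The Chern character of a strong connection}
A \emph{cotrace} is an element of
$$
C^{\tr}=\{c\in C\mid c_{(1)}\ot c_{(2)}=c_{(2)}\ot c_{(1)}\}.
$$
For $c\in C^{\tr}$ and $f_0,\ldots,f_m\in L$, write
\begin{equation}\label{pairs}
f_0(c_{(1)})\ot\cdots\ot f_m(c_{(m+1)})=\sum(x_0\ot y_0)\ot\cdots\ot(x_m\ot y_m),
\end{equation}
and move the last factor to the front:
\begin{equation}\label{Phi}
\Phi_c(f_0,\ldots,f_m):=\sum(y_m\ot x_0,\ y_0\ot x_1,\ \ldots,\ y_{m-1}\ot x_m)
\in(A\ot A)^{\ot(m+1)}.
\end{equation}

\begin{lemma}\label{key}
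For every cotrace $c$, formula \eqref{Phi} defines a cyclic map
$\Phi_c\colon L^{\ot(m+1)}\to M^{\ot(m+1)}$.
\end{lemma}
\begin{proof}
\emph{Rotation.} Applying $\id\ot\Delta^{m-1}$ to the cotrace identity shows that
$\Delta^mc=c_{(1)}\ot\cdots\ot c_{(m+1)}$ is fixed by $\tau$. So rotating the $f_j$
rotates the pairs $x_j\ot y_j$ in \eqref{pairs}, that is, $\Phi_c\tau=\tau\Phi_c$.

\emph{Range.} By \eqref{bicol}, applying $\rho$ to $y_m$ amounts to evaluating
$f_0,\ldots,f_m$ on the first $m+1$ legs of $\Delta^{m+1}c$ and inserting the last leg
between $y_m$ and $x_0$. Applying $\lambda$ to $x_0$ amounts to evaluating them on
the last $m+1$ legs and inserting the first leg there. The results agree because
$\Delta^{m+1}c$ is fixed by $\tau$. Thus all values of $\Phi_c$ are killed by $\delta$
acting in the first slot, and by rotation in any slot. Over a field, the common
kernel of these $m+1$ maps is $M^{\ot(m+1)}$.

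\emph{Face.} The product in $M$ of the first two slots of \eqref{Phi} is
$y_mx_0y_0\ot x_1$, and $x_0y_0$ contributes the scalar
$\omega(f_0)\varepsilon_C(c_{(1)})$. Hence
$$
d_0\Phi_c(f_0,\ldots,f_m)=\omega(f_0)\Phi_c(f_1,\ldots,f_m)
=\Phi_c(f_0f_1,f_2,\ldots,f_m),
$$
that is, $d_0\Phi_c=\Phi_cd_0$.
\end{proof}

\begin{theorem}[The Chern-Weil homomorphism]\label{main}
Let $\ell$ be a strong connection and $c\in C^{\tr}$. For every $n\geq0$,
$$
\widetilde{\chw}_n(\ell,c):=\sum_{m=0}^{2n}(-1)^{\lfloor m/2\rfloor}
\frac{m!}{\lfloor m/2\rfloor!}
\Big(c_{(m+1)}^{\langle2\rangle}\ot c_{(1)}^{\langle1\rangle},\
c_{(1)}^{\langle2\rangle}\ot c_{(2)}^{\langle1\rangle},\ \ldots,\
c_{(m)}^{\langle2\rangle}\ot c_{(m+1)}^{\langle1\rangle}\Big)
$$
is a $2n$-cycle in $\Tot\CC(M)$, and
$S\,\widetilde{\chw}_{n+1}(\ell,c)=\widetilde{\chw}_n(\ell,c)$.
\end{theorem}
\begin{proof}
By \eqref{ch} and \eqref{Phi}, the chain in question is the image of the Chern
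character of the idempotent $\ell\in L$:
\begin{equation}\label{chw}
\widetilde{\chw}_n(\ell,c)=\Phi_c\big(\ch_n(\ell)\big).
\end{equation}
Apply Lemmas~\ref{idem} and~\ref{key}.
\end{proof}

The cycle is linear in $c$. Taking its class and applying the isomorphism
$\varepsilon_*$ of Corollary~\ref{cyc}, we obtain the Chern-Weil homomorphism
$\chw_n\colon C^{\tr}\to\HC_{2n}(B)$.

\subsection{Recovering the Chern-Galois character}
Let $V$ be a left $C$-comodule with a basis $v_1,\ldots,v_d$ and coaction
$v_i\mapsto\sum_jc_{ij}\ot v_j$. Then $\Delta c_{ij}=\sum_lc_{il}\ot c_{lj}$ and
$\varepsilon_C(c_{ij})=\delta_{ij}$, so the character $\chi(V)=\sum_ic_{ii}$ is a
cotrace. Recall from \cite[Section~8.3]{lod} that the Chern character
$\mathrm K_0(B)\to\HC_{2n}(B)$ sends the class of an idempotent matrix $E$ to the
class of $\sum_{m=0}^{2n}a_m\tr(E^{\ot(m+1)})$, where
$$
\tr(E^{\ot(m+1)})=\sum_{\alpha_0,\ldots,\alpha_m}
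(E_{\alpha_m\alpha_0},E_{\alpha_0\alpha_1},\ldots,E_{\alpha_{m-1}\alpha_m}).
$$
The next statement is \cite[Corollary~4.6]{hm17}. The idempotent in its proof is a
variant of the one in \cite[Section~3]{bh04}.

\begin{corollary}
The left $B$-module $A\Box^CV$ is finitely generated projective, and
$\ch_n[A\Box^CV]=\chw_n(\chi(V))$.
\end{corollary}
\begin{proof}
Identify $A\Box^CV$ with the module $P$ of rows $y\in A^d$ satisfying
$\rho(y_j)=\sum_iy_i\ot c_{ij}$. Let $Q$ be the space of columns $x\in A^d$ satisfying
$\lambda(x_i)=\sum_jc_{ij}\ot x_j$. For $y\in P$ and $x\in Q$ we have
$\sum_iy_i\ot x_i\in M$, whence $yx\in B$.

By \eqref{bicol}, the matrix $(\ell(c_{ij}))\in A^d\ot A^d$ belongs to
$(Q\ot A^d)\cap(A^d\ot P)=Q\ot P$. Therefore
$$
\ell(c_{ij})=\sum_{\alpha=1}^qX_{i\alpha}\ot Y_{\alpha j},
$$
where $X$ is a matrix with columns in $Q$ and $Y$ is a matrix with rows in $P$. By
\eqref{mult}, $XY=1$. Thus $E=YX$ is an idempotent matrix over $B$, and
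$y\mapsto yX$ is an isomorphism $P\to B^qE$ with inverse $w\mapsto wY$. Finally,
$\Delta^m\chi(V)=\sum c_{i_0i_1}\ot c_{i_1i_2}\ot\cdots\ot c_{i_mi_0}$. Substituting
this into \eqref{Phi} and summing over $i_0,\ldots,i_m$ gives
$\varepsilon^{\ot(m+1)}\Phi_{\chi(V)}(\ell,\ldots,\ell)=\tr(E^{\ot(m+1)})$.
\end{proof}

\subsection{Changing the strong connection}
Characters need not span $C^{\tr}$. For the Hopf algebra $C=k[x]$ of the additive
group, every element is a cotrace, while every character is a constant. So the
preceding corollary does not in general determine $\chw_n$. The following
argument applies to all cotraces.

\begin{proposition}
For every cotrace $c$, the class of $\widetilde{\chw}_n(\ell,c)$ in $\HC_{2n}(M)$,
and hence $\chw_n(c)$, is independent of the strong connection $\ell$.
\end{proposition}
\begin{proof}
Let $\ell$ and $\ell'$ be strong connections. Since $\omega(\ell)=\omega(\ell')=1$, the
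cycle $z=\ch_n(\ell)-\ch_n(\ell')$ lies in the kernel of
$\omega_*\colon\Tot\CC(L)\to\Tot\CC(k)$. Corollary~\ref{cyc}, applied to the row
extension $\omega\colon L\to k$, provides a contraction $H$ of this kernel. So
$z=\partial Hz$, and \eqref{chw} together with Lemma~\ref{key} yields
$$
\widetilde{\chw}_n(\ell,c)-\widetilde{\chw}_n(\ell',c)=\Phi_c(z)=\partial\,\Phi_c(Hz),
$$
which is a boundary.
\end{proof}

\end{document}
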